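\documentclass[final,3p,times]{elsarticle}
\usepackage{amsmath,amssymb}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\uvec}[1]{\boldsymbol{#1}}
\newcommand{\Mo}{\mathcal M_0}

\begin{document}
\begin{frontmatter}

\title{Intrinsic Quark Orbital Angular Momentum from the Pretzelosity TMD}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In spherically symmetric quark models, the pretzelosity distribution gives the total quark orbital angular momentum. Its flavour components, however, differ from the intrinsic ones by a centre-of-momentum term. We evaluate this term exactly and find that it is the next $x$-moment of pretzelosity, which therefore fixes the intrinsic contribution of each flavour. For the combination $2u-d$ the relation holds before any integration and at arbitrary transverse momentum transfer. We then prove an identity for the $x$-dependent orbital angular momentum in light-cone constituent models of the Bakamjian--Thomas type, with arbitrary partial waves. It explains why the Ji and Jaffe--Manohar flavour decompositions disagree in these models although they contain no gluons. In the symmetric case it also gives Ji's decomposition in terms of transverse-momentum dependent distributions.
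\end{abstract}

\end{frontmatter}

\section{Introduction}

Transverse-momentum dependent parton distributions (TMDs) are sensitive to the orbital motion of quarks, but carry no information on their position. Any formula for the orbital angular momentum (OAM) in terms of TMDs must therefore rely on special properties of the nucleon state. The best known example~\cite{Ma,She,Avakian} uses the pretzelosity TMD,
\begin{equation}\label{pretz}
\mathcal L^q_z=\int\ud x\,\mathcal L^q(x),\qquad
\mathcal L^q(x)\equiv-\int\ud^2\uvec k\,\frac{\uvec k^2}{2M^2}\,h_{1T}^{\perp q}(x,\uvec k^2).
\end{equation}
Lorc\'e and Pasquini~\cite{LP} proved that $\sum_q\mathcal L^q_z$ is the total OAM in a large class of spherically symmetric models. They also showed that $\mathcal L^q_z$ is not the intrinsic, or Jaffe--Manohar, OAM $\ell^q_z$ of flavour $q$. The latter refers to the transverse centre of momentum, and they obtained it from Wigner distributions~\cite{LPWigner,LPXY}.

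Two special cases have been understood since. For a quark bound to an elementary scalar spectator, Liu and Ma~\cite{LiuMa} found $\ell^q_z=\int\ud x\,(1-x)\,\mathcal L^q(x)$. In the bag model at large $N_c$, where recoil is neglected, Maynard and Schweitzer~\cite{MS} found the relation $2F_{1,4}=H_{1,4}$ between the generalized TMDs (GTMDs) that contain the OAM and pretzelosity. They asked whether other models support it, and which symmetry lies behind it. Neither result covers three quarks with recoil. In that setting there is also a puzzle: Ji's OAM $L^q_z$~\cite{Ji} differs from $\ell^q_z$ even though no gauge field is present~\cite{LPproc,LL}.

We show that in the whole class of models of Ref.~\cite{LP} the proton satisfies
\begin{equation}\label{main}
\ell^u_z=\mathcal L^u_z-\mathcal C,\qquad \ell^d_z=\mathcal L^d_z+\mathcal C,\qquad
\mathcal C=\int\ud x\,x\left[\mathcal L^u(x)+\mathcal L^d(x)\right].
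\end{equation}
Pretzelosity alone thus gives the intrinsic OAM of each flavour.

After fixing the notation in Section~\ref{sec:overlap}, we compute the OAM distribution of these models in Section~\ref{sec:spherical}. Section~\ref{sec:flavour} contains the proof of Eq.~\eqref{main} for $N$ quarks, and the form taken by the GTMD relation when recoil is included. In Section~\ref{sec:cov} we allow arbitrary partial waves and determine $L^q_z-\ell^q_z$. In Section~\ref{sec:Ji} the two calculations are combined to express $L^q_z$ through TMDs. A summary closes the paper.

\section{Overlap representation}
\label{sec:overlap}

The light-cone wave function (LCWF) of a nucleon with helicity $\Lambda$ is a vector $\Psi^\Lambda(r)$ in the spin-flavour space of $N$ quarks, with the colour factor omitted. Here $r=\{(x_n,\uvec k_n)\}$, and $[\ud r]$ is the flat measure on the surface $\sum_nx_n=1$, $\sum_n\uvec k_n=\uvec 0$. We assume throughout that the LCWFs are regular, and decrease fast enough for all expectation values and integrations by parts.

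For transverse vectors we write $\uvec a\times\uvec b=\epsilon^{il}a^ib^l$. The Pauli matrices are $\sigma^a_n$ for quark $n$ and $\tau^a$ for the nucleon, with $\tau^0=1$. The operator $Q^q_n$ projects quark $n$ on flavour $q$. For any operator $O$ we set
\begin{equation}
\langle O\rangle_a=\tfrac12\sum_{\Lambda,\Lambda'}\tau^a_{\Lambda\Lambda'}\int[\ud r]\,\Psi^{\Lambda'\dagger}\,O\,\Psi^\Lambda .
\end{equation}
For $a=x,y,z$ this is the spin-dependent part of the expectation value in a nucleon polarized along $a$.

The position of quark $n$ relative to the centre of momentum, and its intrinsic OAM, are~\cite{LP,LPXY}
\begin{equation}
\uvec b_n=i\uvec D_n,\qquad \hat\ell_n=-i\,\uvec k_n\times\uvec D_n,\qquad
\uvec D_n=\sum_j(\delta_{nj}-x_j)\,\uvec\nabla_{\uvec k_j}.
\end{equation}
With $\delta^q_n=Q^q_n\,\delta(x-x_n)$, the distributions we need are
\begin{equation}\label{dist}
f_1^q(x)=\sum_n\langle\delta^q_n\rangle_0,\quad
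g_1^q(x)=\sum_n\langle\delta^q_n\sigma^z_n\rangle_z,\quad
\ell^q(x)=\sum_n\langle\delta^q_n\hat\ell_n\rangle_z,\quad
E^q(x)=2M\sum_n\langle\delta^q_nb^y_n\rangle_x .
\end{equation}
The last one is the forward limit of the generalized parton distribution $E^q$~\cite{Burkardt}. The two definitions of the OAM read
\begin{equation}\label{defs}
\ell^q_z=\int\ud x\,\ell^q(x),\qquad
L^q_z=\tfrac12\int\ud x\left[x\left(f_1^q+E^q\right)-g_1^q\right].
\end{equation}

At zero skewness and transverse momentum transfer $\uvec\Delta$, the GTMD correlator is~\cite{LPV}
\begin{equation}\label{corr}
W^{[\Gamma]q}_{\Lambda'\Lambda}=\sum_n\int[\ud r]\,\delta(x-x_n)\,\delta^{(2)}(\uvec k-\uvec k_n)\,
\Psi^{\Lambda'\dagger}(r')\,Q^q_n\Gamma_n\,\Psi^\Lambda(r''),
\end{equation}
where $\Gamma=1,\sigma^z,\sigma^i$ selects the quark polarization. The transverse momenta in $r'$ and $r''$ are $\uvec k_j+(\delta_{nj}-x_j)\uvec\Delta/2$ and $\uvec k_j-(\delta_{nj}-x_j)\uvec\Delta/2$. In the parametrization of Ref.~\cite{MMS}:
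\begin{itemize}
\item The $\tau^z$ part of $W^{[1]}$ is $i\,\tau^z\,(\uvec k\times\uvec\Delta)\,F_{1,4}/M^2$. At $\uvec\Delta=\uvec 0$ one has $\ell^q(x)=-\int\ud^2\uvec k\,(\uvec k^2/M^2)\,F^q_{1,4}$.
\item The helicity-flip part of $W^{[\sigma^i]}$ is a combination of $\tau^i$, $k^i\uvec\tau\cdot\uvec k$, $\Delta^i\uvec\tau\cdot\uvec k$ and $\Delta^i\uvec\tau\cdot\uvec\Delta$. The coefficient of $k^i\uvec\tau\cdot\uvec k$ is $H_{1,4}/M^2$, and $H_{1,4}=h_{1T}^\perp$ at $\uvec\Delta=\uvec 0$.
\item At $\uvec\Delta=\uvec 0$, the helicity-flip part of $W^{[\sigma^z]}$ is $\uvec\tau\cdot\uvec k\,g_{1T}/M$, which defines the worm-gear TMD.
\end{itemize}

\section{Spherically symmetric quark models}
\label{sec:spherical}

The LCWFs considered in Refs.~\cite{LP,LPorigin} have the form
\begin{equation}\label{class}
\Psi^\Lambda(r)=\phi(r)\,U_1\cdots U_N\,\Phi^\Lambda,\qquad
U_n=\cos\tfrac{\theta_n}{2}+i\sin\tfrac{\theta_n}{2}\;\hat{\uvec k}_n\times\uvec\sigma_n .
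\end{equation}
The spin-flavour doublet $\Phi^\Lambda$ is totally symmetric and independent of the momenta. The function $\phi$ is symmetric, and the angles $\theta_n(r)$ are permuted together with the quark labels. Both $\phi$ and $\theta_n$ are invariant under rotations and reflections of the transverse plane, and are otherwise arbitrary. We write
\begin{equation}
w_n=\sin^2\tfrac{\theta_n}{2},\qquad \overline F=\int[\ud r]\,|\phi|^2F .
\end{equation}

Let $N_q$ be the number of quarks of flavour $q$, and $P_q$ their polarization in $\Phi^+$. For the proton, $(N_u,N_d)=(2,1)$ and $(P_u,P_d)=(\tfrac43,-\tfrac13)$. The Wigner--Eckart theorem gives
\begin{equation}\label{WE}
N\,\Phi^{\Lambda'\dagger}Q^q_1\sigma^a_1\Phi^\Lambda=P_q\,\tau^a_{\Lambda'\Lambda},\qquad
N\,\Phi^{\Lambda'\dagger}Q^q_1\sigma^a_j\Phi^\Lambda=\frac{N_q-P_q}{N-1}\,\tau^a_{\Lambda'\Lambda}\quad(j\neq1).
\end{equation}
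The second equation follows from the first, because $\sum_j\sigma^a_j$ acts on the doublet as $\tau^a$.

For a single quark,
\begin{equation}
U^\dagger\sigma^zU=\cos\theta\,\sigma^z+\sin\theta\,\uvec\sigma\cdot\hat{\uvec k},\qquad
U^\dagger\sigma^iU=\sigma^i-2w\,\hat k^i\,\uvec\sigma\cdot\hat{\uvec k}-\sin\theta\,\hat k^i\sigma^z .
\end{equation}
Together with Eq.~\eqref{WE}, this reproduces the known results~\cite{LPorigin,PCB}
\begin{equation}\label{TMDs}
\mathcal L^q(x)=P_q\,\overline{\delta(x-x_1)\,w_1},\quad
g_1^q(x)=P_q\,\overline{\delta(x-x_1)(1-2w_1)},\quad
g_{1T}^q(x)=P_qM\,\overline{\delta(x-x_1)\sin\theta_1/|\uvec k_1|},
\end{equation}
where $g_{1T}^q(x)$ is integrated over $\uvec k$.

We now compute $\ell^q(x)$. By symmetry it is $N$ times the contribution of quark 1. The derivative in $\hat\ell_1$ acts on $\phi$ and on all the rotations, including those of the spectators. If $\alpha_j$ is the azimuth of $\uvec k_j$, then
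\begin{equation}\label{berry}
-i\,U_j^\dagger\,\ud U_j=\left(w_j\,\sigma_j^z-\tfrac12\sin\theta_j\,\uvec\sigma_j\cdot\hat{\uvec k}_j\right)\ud\alpha_j+\tfrac12\,\hat{\uvec k}_j\times\uvec\sigma_j\;\ud\theta_j,
\qquad
(\uvec k_1\times\uvec D_1)\,\alpha_j=(\delta_{1j}-x_j)\,\frac{\uvec k_1\cdot\uvec k_j}{\uvec k_j^2}.
\end{equation}
The derivative of $\phi$ gives a term independent of the nucleon spin, which does not enter $\langle\,\cdot\,\rangle_z$. By Eq.~\eqref{WE}, the transverse Pauli matrices in Eq.~\eqref{berry} do not enter either. In particular all derivatives of the angles $\theta_j$ drop out, and we are left with
\begin{equation}\label{density}
\ell^q(x)=(1-x)\,\mathcal L^q(x)-\frac{N_q-P_q}{N-1}\sum_{j=2}^N\overline{\delta(x-x_1)\,x_jw_j\,\frac{\uvec k_1\cdot\uvec k_j}{\uvec k_j^2}} .
\end{equation}
The first term has the form found in Ref.~\cite{LiuMa}. The second is a two-quark correlation, produced by the spin rotation of the spectators.

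\section{Flavour separation}
\label{sec:flavour}

The correlation in Eq.~\eqref{density} becomes a one-quark quantity after integration over $x$. We exchange the labels $1$ and $j$ in the $j$th term and use $\sum_{j\geq2}\uvec k_j=-\uvec k_1$:
\begin{equation}
\sum_{j=2}^N\overline{x_jw_j\,\frac{\uvec k_1\cdot\uvec k_j}{\uvec k_j^2}}
=\sum_{j=2}^N\overline{x_1w_1\,\frac{\uvec k_j\cdot\uvec k_1}{\uvec k_1^2}}=-\overline{x_1w_1}.
\end{equation}
Since $\sum_qP_q=1$, Eq.~\eqref{TMDs} shows that $\overline{x_1w_1}=\int\ud x\,x\sum_q\mathcal L^q(x)\equiv\mathcal C$. Hence
\begin{equation}\label{sumrule}
\ell^q_z=\int\ud x\,(1-x)\,\mathcal L^q(x)+\frac{N_q-P_q}{N-1}\,\mathcal C
=\mathcal L^q_z+\frac{N_q-NP_q}{N-1}\,\mathcal C .
\end{equation}
For the proton this is Eq.~\eqref{main}. The sum rule is exact for every $\phi$ and $\theta_n$, and contains no model parameter. The term in $\mathcal C$ cancels in the sum over flavours, in agreement with Ref.~\cite{LP}. Moreover $\mathcal C>0$ unless pretzelosity vanishes identically, so $\mathcal L^u_z$ always overestimates $\ell^u_z$ and $\mathcal L^d_z$ always underestimates $\ell^d_z$.

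In the proton $N_u-P_u=\tfrac23$ and $N_d-P_d=\tfrac43$, so the correlation in Eq.~\eqref{density} cancels in the combination $2u-d$. This cancellation persists away from the forward limit. To see it, write
\begin{equation}
\Phi^\Lambda=\tfrac1{\sqrt2}\left(\chi^\Lambda_0\,\zeta_0+\chi^\Lambda_1\,\zeta_1\right),
\end{equation}
where the subscript is the spin of the pair $(23)$ in $\chi$ and its isospin in $\zeta$. The operator $2Q^u_1-Q^d_1$ commutes with the isospin of the pair. Its expectation value is $2$ in $\zeta_0$ and $2\cdot\tfrac13-\tfrac23=0$ in $\zeta_1$. Only $\chi_0^\Lambda$ survives, and in this state quark 1 carries the nucleon spin. Equation~\eqref{corr} becomes
\begin{equation}\label{singlet}
2W^{[\Gamma]u}_{\Lambda'\Lambda}-W^{[\Gamma]d}_{\Lambda'\Lambda}
=3\int[\ud r]\,\delta(x-x_1)\,\delta^{(2)}(\uvec k-\uvec k_1)\,\phi^*(r')\,\phi(r'')\,S
\left[U_1'^\dagger\,\Gamma\,U_1''\right]_{\Lambda'\Lambda}.
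\end{equation}
Here $S$ is the expectation value of $U_2'^\dagger U_2''\,U_3'^\dagger U_3''$ in the spin singlet. It does not depend on $\Gamma$, $\Lambda$ or $\Lambda'$.

Put $U_1'=c'+it'\,\uvec k'\times\uvec\tau$ and $U_1''=c''+it''\,\uvec k''\times\uvec\tau$. The momenta are $\uvec k'=\uvec k+\uvec d$ and $\uvec k''=\uvec k-\uvec d$, with $\uvec d=(1-x)\uvec\Delta/2$. The $\tau^z$ part of $U_1'^\dagger U_1''$ is
\begin{equation}
i\,t't''\,(\uvec k'\times\uvec k'')\,\tau^z=-i\,(1-x)\,t't''\,(\uvec k\times\uvec\Delta)\,\tau^z,
\end{equation}
and the helicity-flip part of $U_1'^\dagger\tau^iU_1''$ is
\begin{equation}
\left(c'c''+t't''\,\uvec k'\cdot\uvec k''\right)\tau^i-2t't''\left(k^i\,\uvec\tau\cdot\uvec k-d^i\,\uvec\tau\cdot\uvec d\right).
\end{equation}
Thus $F_{1,4}$ and $H_{1,4}$ are given by the same integral of $M^2t't''$ in Eq.~\eqref{singlet}, multiplied by $-(1-x)$ and $-2$ respectively. For all $x$, $\uvec k$ and $\uvec\Delta$ at zero skewness,
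\begin{equation}\label{GTMD}
2\left(2F_{1,4}^u-F_{1,4}^d\right)=(1-x)\left(2H_{1,4}^u-H_{1,4}^d\right).
\end{equation}

This answers the question of Ref.~\cite{MS} at zero skewness. A sufficient condition for their relation is that the isoscalar spectator pair be a spin singlet before the rotations $U_n$ are applied, as in Eq.~\eqref{class}. Recoil then introduces the factor $1-x$ and selects one flavour combination. No other combination works when $\mathcal C>0$. Indeed, by the first equality in Eq.~\eqref{sumrule}, the combination $c_uu+c_dd$ violates the integrated forward relation unless $c_u=-2c_d$.

\section{Rotationally covariant quark models}
\label{sec:cov}

We now give up the structure~\eqref{class} and consider a general constituent model of the Bakamjian--Thomas type~\cite{BT,KP}, with quark masses $m_n>0$. The free invariant mass $\Mo$ and the rest-frame momenta $\vec k_n=(\uvec k_n,k^z_n)$, with energies $\omega_n$, are defined by
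\begin{equation}
\Mo^2=\sum_n\mu_n,\qquad \mu_n=\frac{\uvec k_n^2+m_n^2}{x_n},\qquad
p_n\equiv\omega_n+k_n^z=x_n\Mo .
\end{equation}
Then $\sum_n\vec k_n=\vec 0$, $\sum_n\omega_n=\Mo$ and $2\Mo k^z_n=x_n\Mo^2-\mu_n$. The LCWF is
\begin{equation}\label{BT}
\Psi^\Lambda=\frac{U_1\cdots U_N}{\sqrt{x_1\cdots x_N}}\;\psi^\Lambda(\vec k_1,\dots,\vec k_N),\qquad
U_n=\frac{m_n+p_n+i\,\uvec k_n\times\uvec\sigma_n}{\sqrt{2p_n(\omega_n+m_n)}},
\end{equation}
where $U_n$ is the Melosh rotation~\cite{Melosh}. Our only assumption is that $\psi^\Lambda$ is a doublet under ordinary rotations of all momenta and spins. It may contain any partial waves and any breaking of $SU(6)$. Rotations act unitarily, since
\begin{equation}\label{measure}
\frac{[\ud r]}{x_1\cdots x_N}\propto\Mo\,\delta^{(3)}\Big(\sum_n\vec k_n\Big)\prod_n\frac{\ud^3k_n}{\omega_n}.
\end{equation}

We need the generators $\mathcal J^i$ of rotations about the transverse axes, acting on $\Psi$. They are the spin operators of free light-front dynamics~\cite{LS,HMR}, which we derive in our conventions. For one quark let $R^i=(\vec k\times\vec\nabla)^i$ and $u=m+p+i\,\uvec k\times\uvec\sigma$. Then $R^i\omega=0$, $R^ip=\epsilon^{il}k^l$ and $R^i(\uvec k\times\uvec\sigma)=k^z\sigma^i$. The Pauli algebra, with $\uvec k^2+m^2=p(\omega-k^z)$, gives
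\begin{align}
\left(i\epsilon^{il}k^l+m\sigma^i+k^i\sigma^z\right)u&=p\left[i\epsilon^{il}k^l+(m+\omega-k^z)\,\sigma^i+k^i\sigma^z\right],\nonumber\\
u\,\sigma^i&=-i\epsilon^{il}k^l+(m+p)\,\sigma^i+k^i\sigma^z .
\end{align}
These combine into $U\sigma^i/2=-i(R^iU)+(m\sigma^i+k^i\sigma^z)\,U/(2p)$. Including the factor $(x_1\cdots x_N)^{-1/2}$, we obtain
\begin{equation}
\mathcal W^i\equiv\Mo\mathcal J^i=-iV^i+Y^i,
\end{equation}
with
\begin{equation}
V^i=\epsilon^{il}\sum_j\left(k_j^l\,\frac{\partial}{\partial x_j}-\Mo k_j^z\,\frac{\partial}{\partial k_j^l}\right),\qquad
Y^i=\sum_j\frac{m_j\sigma_j^i+k_j^i\sigma_j^z-i\epsilon^{il}k_j^l}{2x_j}.
\end{equation}
The third generator is $\mathcal J^z=\hat L^z+\tfrac12\sum_j\sigma^z_j$, with $\hat L^z=-i\sum_j\uvec k_j\times\uvec\nabla_{\uvec k_j}$.

The key step is to commute $\mathcal W^i$ with the impact parameter, summing over the transverse index $i$. From $D^i_nx_j=0$ and $D_n^ik_j^l=\delta^{il}(\delta_{nj}-x_j)$ we find
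\begin{equation}
D_n^i\Mo^2=\frac{2k_n^i}{x_n},\qquad
D_n^i\left(\Mo k_j^z\right)=k_j^i-(\delta_{nj}-x_j)\,\frac{k_n^i}{x_n}.
\end{equation}
The vector field $[V^i,D_n^i]$ annihilates every $x_j$, because $\epsilon^{il}\delta^{il}=0$. On the transverse momenta it gives
\begin{equation}
[V^i,D_n^i]\,k_j^l=-V^lx_j+\epsilon^{il}D_n^i\left(\Mo k_j^z\right)
=\epsilon^{il}\left[2k_j^i-(\delta_{nj}-x_j)\,\frac{k_n^i}{x_n}\right].
\end{equation}
Therefore $[V^i,D^i_n]=2i\hat L^z-i\hat\ell_n/x_n$. In addition, $D_n^iY^i=\sigma_n^z/x_n-\sum_j\sigma_j^z$, and for any smooth function $G$ one has $[\mathcal W^i,G(x_n)]\,b_n^i=-iG'(x_n)\,\hat\ell_n$. Adding these three contributions yields the operator identity
\begin{equation}\label{comm}
\left[\mathcal W^i,G(x_n)\,b_n^i\right]
=i\left[2G\,\mathcal J^z-\left(G'+\frac G{x_n}\right)\hat\ell_n-\frac G{x_n}\,\sigma_n^z\right].
\end{equation}

We multiply Eq.~\eqref{comm} by $Q^q_n$, sum over $n$ and take $\langle\,\cdot\,\rangle_z$. Let $O^i=\sum_nQ_n^q\,G(x_n)\,b_n^i$. On the doublet, $\mathcal J^a$ acts as $\tau^a/2$, and $\Mo$ commutes with $\mathcal J^a$. Using $\tau^z\tau^i=-\tau^i\tau^z=i\epsilon^{il}\tau^l$, the left-hand side becomes
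\begin{equation}
\left\langle[\mathcal W^i,O^i]\right\rangle_z=\tfrac i2\,\epsilon^{il}\left\langle\{\Mo,O^i\}\right\rangle_l=-i\left\langle\{\Mo,O^y\}\right\rangle_x ,
\end{equation}
where the last step uses invariance under rotations about the $z$ axis. This suggests defining
\begin{equation}\label{E0}
E_0^q(x)=\sum_n\left\langle\delta^q_n\,\{\Mo,b_n^y\}\right\rangle_x ,
\end{equation}
which is $E^q(x)$ of Eq.~\eqref{dist} with the nucleon mass replaced by $\Mo$. The term in $\mathcal J^z$ produces the unpolarized distribution, and we arrive at
\begin{equation}\label{weak}
\int\ud x\left(G'+\frac Gx\right)\ell^q(x)=\int\ud x\,G\left(f_1^q+E_0^q-\frac{g_1^q}x\right).
\end{equation}
Take $G(x)=x^{-1}\int_0^x\ud x'\,x'h(x')$, where $h$ is any smooth function of compact support in $(0,1)$. Then $G'+G/x=h$, and exchanging the order of integration gives
\begin{equation}\label{WW}
\ell^q(x)=x\int_x^1\frac{\ud x'}{x'}\left[f_1^q(x')+E_0^q(x')-\frac{g_1^q(x')}{x'}\right].
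\end{equation}

With $E^q$ in place of $E_0^q$, the right-hand side is the Wandzura--Wilczek part of the canonical OAM distribution, derived in QCD by Hatta and Yoshida~\cite{HY}. Equation~\eqref{WW} shows that in a Bakamjian--Thomas model the entire correction to that approximation consists of the replacement $M\to\Mo$. The same replacement is known as a consistency condition for meson decay constants in light-front quark models~\cite{Arifi}.

The choice $G=x$ in Eq.~\eqref{weak} gives
\begin{equation}\label{first}
\ell^q_z=\tfrac12\int\ud x\left[x\left(f_1^q+E_0^q\right)-g_1^q\right].
\end{equation}
Comparing with Eq.~\eqref{defs}, we obtain
\begin{equation}\label{mismatch}
L^q_z-\ell^q_z=\tfrac12\Big\langle\Big\{M-\Mo\,,\,\sum_nQ^q_n\,x_nb_n^y\Big\}\Big\rangle_x .
\end{equation}
This explains the discrepancy reported in Refs.~\cite{LPproc,LL} for the light-cone constituent quark model. If the mass operator is $\Mo+v$, then $M-\Mo$ can be replaced by the interaction $v$. The discrepancy is therefore the correlation of the interaction energy with the transverse momentum dipole of flavour $q$. It needs no gauge field, and it cancels in the sum over flavours because $\sum_nx_n\uvec b_n=\uvec 0$. Note that the spectator model of Ref.~\cite{LiuMa} and the chiral quark-soliton model are not of the form~\eqref{BT}, so Eq.~\eqref{mismatch} makes no statement about them.

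\section{Ji's orbital angular momentum}
\label{sec:Ji}

We finally consider proton states that belong to both classes. These have the form~\eqref{class} with three quarks of mass $m$, the Melosh angles, and $\sqrt{x_1x_2x_3}\,\phi$ a symmetric function of the $\omega_n$. The model of Refs.~\cite{LPV,PCB} is an example.

Inserting Eqs.~\eqref{TMDs} and \eqref{sumrule} in Eq.~\eqref{first}, and using $\overline{x_1}=\tfrac13\,\overline 1$, we find
\begin{equation}\label{B0}
\int\ud x\,x\,E_0^q=\left(P_q-\tfrac13N_q\right)\overline{\left(1-3x_1w_1\right)} .
\end{equation}
The derivation does not use the normalization of $\phi$. We may therefore apply it to $\Mo^{-1/2}\Psi^\Lambda$, which also belongs to both classes. Since $\uvec b_n$ is a first-order differential operator,
\begin{equation}
\Mo^{-1/2}\{\Mo,\uvec b_n\}\Mo^{-1/2}=2\uvec b_n .
\end{equation}
The function $E^q_0$ of the rescaled state is thus $E^q/M$ of the original one, and
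\begin{equation}\label{B}
\int\ud x\,x\,E^q=\left(P_q-\tfrac13N_q\right)M\;\overline{\left(1-3x_1w_1\right)/\Mo}.
\end{equation}

By Eq.~\eqref{measure}, the average is invariant under rotations and permutations. We may average first over the direction of $\vec k_1$, with $k^z\to0$ and $(k^z)^2\to(\omega^2-m^2)/3$. In terms linear in $\omega_1$ we may then replace $\omega_1$ by $\Mo/3$. With $\eta=3m/\Mo$, these two steps give
\begin{align}
xw=\frac{\uvec k^2}{2\Mo(\omega+m)}&\;\to\;\frac{\omega-m}{3\Mo}\;\to\;\frac{1-\eta}9,\label{av1}\\
\frac{x\sin\theta}{|\uvec k|}=\frac1{\Mo}\left(1+\frac{k^z}{\omega+m}\right)&\;\to\;\frac1{\Mo},\\
\frac{x^2\sin\theta}{|\uvec k|}=\frac{\omega+k^z}{\Mo^2}\left(1+\frac{k^z}{\omega+m}\right)&\;\to\;\frac{4\omega-m}{3\Mo^2}\;\to\;\frac{4-\eta}{9\Mo}.
\end{align}
They remain valid in the presence of any additional function of $\Mo$. Both $(1-3xw)/\Mo$ and $x(2-3x)\sin\theta/|\uvec k|$ therefore reduce to $(2+\eta)/(3\Mo)$. By Eq.~\eqref{TMDs}, the average in Eq.~\eqref{B} is then a moment of the worm-gear TMD. Using also $\tfrac12\int\ud x\,g_1^q=\tfrac12P_q-\mathcal L^q_z$ in Eq.~\eqref{defs}, we obtain the counterpart of Eq.~\eqref{main} for Ji's OAM,
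\begin{equation}\label{JiTMD}
L^u_z=\mathcal L^u_z-\mathcal K,\qquad L^d_z=\mathcal L^d_z+\mathcal K,\qquad
\mathcal K=\tfrac13\left[1-\int\ud x\,x\,(2-3x)\left(g_{1T}^u+g_{1T}^d\right)\right].
\end{equation}

Pretzelosity also constrains $\mathcal K$. The integral in Eq.~\eqref{JiTMD} equals $(M/9m)\,\overline{\eta(2+\eta)}$, while Eq.~\eqref{av1} gives $\overline\eta=1-9\,\mathcal C$. Since $0<\eta\leq1$, we have $\mathcal C<\tfrac19$ and $\overline\eta^{\,2}\leq\overline{\eta^2}\leq\overline\eta$. Hence
\begin{equation}\label{bounds}
1-\frac M{3m}\,(1-9\,\mathcal C)\;\leq\;3\,\mathcal K\;\leq\;1-\frac M{3m}\,(1-9\,\mathcal C)(1-3\,\mathcal C).
\end{equation}

These relations can be checked against published numbers. For the light-cone constituent quark model, Ref.~\cite{LPproc} lists $\mathcal L^u_z=0.169$, $\ell^u_z=0.131$ and $L^u_z=0.071$. The first two values correspond to $\mathcal C=0.038$. With $M=0.938$~GeV and the quark mass of that model, $m\simeq0.26$~GeV, Eq.~\eqref{bounds} requires $0.07\lesssim\mathcal K\lesssim0.10$. The third value, obtained there from generalized parton distributions, corresponds to $\mathcal K=0.098$. Equality of the two definitions of the OAM would have required $\mathcal K=\mathcal C$, which the bounds exclude.

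\section{Conclusions}

In the spherically symmetric models of Ref.~\cite{LP}, the centre-of-momentum term is itself a moment of pretzelosity. The intrinsic OAM of each flavour then follows from this single TMD through Eq.~\eqref{main}. For the combination $2u-d$, and for no other, the connection extends to the GTMDs in the form~\eqref{GTMD}.

In Bakamjian--Thomas quark models with arbitrary partial waves, the intrinsic OAM distribution obeys the exact relation~\eqref{WW}. Its first moment identifies the difference between the Ji and Jaffe--Manohar flavour contributions with the interaction term~\eqref{mismatch}. When both sets of assumptions hold, Ji's OAM is also determined by TMDs, through Eq.~\eqref{JiTMD}.

All these results concern quark models and are not claimed for QCD. The TMD sum rules use the permutation symmetry of the momentum wave function, and the GTMD relation has been established at zero skewness only.

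\end{document}
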